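\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tg}[1]{\Gamma_{[#1]}}
\newcommand{\lpg}{G^\dagger}
\newcommand{\SL}[1]{\operatorname{SL}(2,\FF_{#1})}
\newcommand{\PSL}[1]{\operatorname{PSL}(2,\FF_{#1})}
\newcommand{\SU}[1]{\operatorname{SU}(3,\FF_{#1^2}|\FF_{#1})}
\newcommand{\PSU}[1]{\operatorname{PSU}(3,\FF_{#1^2}|\FF_{#1})}
\newcommand{\Sz}[1]{\mathrm{Sz}(#1)}
\newcommand{\Ree}[1]{\mathrm{Ree}(#1)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\addtokomafont{disposition}{\rmfamily}
\swapnumbers
\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
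\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rank}[theo]{Groups of rank one}
\let\setminus\smallsetminus
\let\epsilon\varepsilon

\title{Large groups of translations\\ in unitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
If two points of a unital of order $q$ are centers of translation groups
of order $q$, then these groups generate $\SL q$, acting regularly
outside the block through the two centers. Thus Suzuki groups, Ree
groups and the groups $\PSL q$ with $q$ odd do not arise in this way.
For prime powers $q$ outside an explicit list of powers of $2$ and $3$,
the same conclusion holds as soon as the product of the orders of the
two groups exceeds $q$. This bound is sharp.

\medskip\noindent
\textbf{Mathematics Subject Classification:} 51E05, 05B05, 20B25
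\end{abstract}

\noindent
Grundh\"ofer, Stroppel and Van Maldeghem \cite{GSV22} studied unitals of
order $q$ with two translation groups of the largest possible order $q$
(definitions are given in Section~\ref{sec:unitals}). They proved that
these two groups generate $\SL q$, $\PSL q$, a Suzuki group or a Ree
group, acting semi-regularly outside one block. We show that only $\SL q$
occurs, and that much smaller groups of translations suffice for this
conclusion. Call a prime power $q$ \emph{exceptional} if $q=8$, or $q+1$
is a Fermat prime greater than $5$, or $q=3^{3r}$ with $r$ odd.

\begin{main}
Let\/ $\UU$ be a unital of order $q$, and let $\Delta_\infty$ and
$\Delta_o$ be groups of translations with different centers $\infty$ and
$o$ such that $|\Delta_\infty|\,|\Delta_o|>q$. Assume one of the
following.
\begin{enumerate}
\item One of the two groups has order $q$.
\item The order $q$ is a prime power and is not exceptional.
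\end{enumerate}
Then $q$ is a prime power and
$\langle\Delta_\infty,\Delta_o\rangle\cong\SL q$. This group acts
regularly on the set of points outside the block joining $\infty$ and
$o$, and each point of that block is the center of a translation group
of order $q$.
\end{main}

Case (a) settles the problem considered in \cite{GSV22}, because $\SL q$
does occur in the hermitian unital of order $q$. One cannot conclude
that $\UU$ is hermitian: there are other examples of order $4$
\cite{GSV16} and of order $8$ \cite{Moe8}. Unitals built from $\SL q$,
and their translations, have been investigated by M\"ohler
\cite{MoeAut}, \cite{MoePar}.

Case (b) includes all powers of primes $p\ge5$. The inequality has to be
strict whenever $q$ is a square, since the hermitian unital then has two
groups of translations of order $\sqrt q$ that generate $\SL{\sqrt q}$.
For exceptional $q$ the conclusion can fail only in two situations,
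described in Theorem~\ref{large}. We have not been able to decide
whether these occur, nor whether (b) extends to orders that are not
prime powers.

Case (a) rests on a short counting argument, which gives a lower bound
for the order of the group, and on the list of finite Moufang sets.
Kantor \cite{Kantor} and Thas \cite{Thas} combined a lower bound with
that list in a similar way for span-symmetric generalized quadrangles.
Case (b) uses a theorem of Hering \cite{Hering72} if $q$ is even. The
classification of the finite simple groups is needed only in case (b)
with $q$ odd.

\section{Translations and groups of rank one}\label{sec:unitals}

By a \emph{unital} $\UU$ of order $q>1$ we mean a
$2$-$(q^3+1,q+1,1)$-design; it has $q^2$ blocks through each point. We
write $U$ for its point set. For $z\in U$ let $\tg z$ be the group of
all automorphisms leaving every block through $z$ invariant; these are
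the \emph{translations} with center $z$. The group $\tg z$ is
semi-regular on $U\setminus\{z\}$ by \cite[1.3]{GSV13}, so its order
divides $q$.

We fix two points $\infty$ and $o$ and assume that
\[
 |\tg\infty|\,|\tg o|>q .
\]
Let $B_\infty$ be the block through these points, and put
$\Omega=U\setminus B_\infty$; thus $|\Omega|=q^3-q$. The group
$G=\langle\tg\infty,\tg o\rangle$ leaves $B_\infty$ invariant. Let
$X\subseteq B_\infty$ be the $G$-orbit of $\infty$, let $\lpg=G/Z$ be
the permutation group induced on $X$, and put $n=|X|$ and
$t=|\tg\infty|$.

The arguments in the next lemma are standard; compare \cite{GSV13},
\cite{GSV22} and \cite{Hering79}. The first one is Gleason's lemma.

\begin{lemm}\label{basic}
\begin{enumerate}
\item We have $o\in X$. In particular, $G$ is generated by the
conjugates of\/ $\tg\infty$, and $t^2>q$.
\item The kernel $Z$ is central in $G$, and $\tg x\cap Z$ is trivial for
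$x\in X$.
\item Every prime divisor of\/ $|G|$ divides $|\lpg|$.
\item A product of two non-trivial translations with different centers
on $B_\infty$ fixes no point of\/ $\Omega$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) The numbers $|\tg\infty|$ and $|\tg o|$ divide $q$ and their product
does not, so they have a common prime divisor $p$. The action of
$\tg\infty$ gives $n\equiv1\pmod p$. If $o\notin X$ then the action of
$\tg o$ would give $n\equiv0\pmod p$.

(b) The intersection $\tg x\cap Z$ is trivial because $n>1$, and it
contains $[\tg x,Z]$.

(c) If a prime $\ell$ does not divide $|\lpg|$ then the Sylow
$\ell$-subgroup of $G$ is central, hence a direct factor by the
Schur--Zassenhaus theorem. It is trivial because $G$ is generated by
subgroups of order $t$, and $t$ divides $|\lpg|$.

(d) If $w^{\sigma\tau}=w\in\Omega$, then $w^\sigma=w^{\tau^{-1}}$ is a
second common point of the two blocks joining $w$ to the centers of
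$\sigma$ and $\tau$.
\end{proof}

If $t=n-1$ then $\tg x$ is regular on $X\setminus\{x\}$, so that $X$ is
a \emph{Moufang set} with little projective group $\lpg$. We use the
following result of Suzuki \cite{Suzuki}, Shult \cite{Shult} and Hering,
Kantor and Seitz \cite{HKS}.

\begin{theo}\label{moufang}
Let $H$ be a finite two-transitive permutation group generated by the
conjugates of a normal subgroup of a point stabilizer that is regular on
the remaining points. Then $H$ is sharply two-transitive, or $H$ is
$\Ree3\cong\operatorname{P\Gamma L}(2,\FF_8)$ of degree $28$, or $H$ is
one of the groups in \ref{rankone} in its natural action.
\end{theo}

\begin{rank}\label{rankone}
Let $s$ be a power of a prime $p$. The table lists the simple groups $L$
of Lie rank one in characteristic $p$. Here $S$ is a Sylow $p$-subgroup
of $L$, with Frattini subgroup $\Phi(S)$, and $\tilde L$ is a central
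extension of $L$ of order $(|S|+1)\,|S|\,h$.
\[
\begin{array}{ll|c|c|c|c}
 L & & \tilde L & |S| & |\Phi(S)| & h\\ \hline
 \PSL s & s>3 & \SL s & s & 1 & s-1\\
 \PSU s & s>2 & \SU s & s^3 & s & s^2-1\\
 \Sz s & s=2^{2m+1}>2 & L & s^2 & s & s-1\\
 \Ree s & s=3^{2m+1}>3 & L & s^3 & s^2 & s-1
\end{array}
\]
We need the following facts; see \cite[2.5.12, 6.1.4, 7.6.2]{GLS},
\cite[XI.3, XI.13]{HB} and \cite{Ward}. Different Sylow $p$-subgroups of
$L$ have trivial intersection, and the natural action is the
two-transitive action on these $|S|+1$ subgroups. A two-point stabilizer
in $N_L(S)$ acts irreducibly and non-trivially on $S/\Phi(S)$. For
$\Ree s$ it also acts irreducibly on $Z(S)$ and on $\Phi(S)/Z(S)$, both
of order $s$, and $\Phi(S)$ contains all elements of order $3$ in $S$.
Every perfect central extension of $L$ by a group of order prime to $p$
is a quotient of $\tilde L$. A Sylow $p$-subgroup of $\Out L$ is induced
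by field automorphisms.
\end{rank}

The following lemma refines \cite[1.6]{GSV22}.

\begin{lemm}\label{cover}
If\/ $\lpg$ is a group $L$ from \ref{rankone} in its natural action and
$t=n-1$, then $G$ is a quotient of $\tilde L$, and the groups $\tg x$
with $x\in X$ are the Sylow $p$-subgroups of $G$.
\end{lemm}

\begin{proof}
Put $T=\tg\infty$. The action of $G_\infty$ on $T/\Phi(T)$ shows that
$T=[T,G_\infty]$, so $G$ is perfect. Let $Z_p$ be the Sylow $p$-subgroup
of $Z$. Then $T\times Z_p$ is a Sylow $p$-subgroup of $G$ that splits
over $Z_p$. By Gasch\"utz's theorem \cite[I.17.4]{Huppert} the central
subgroup $Z_p$ is a direct factor of the perfect group $G$. Hence $Z_p$
is trivial, and both assertions follow.
\end{proof}

\section{Translation groups of order $q$}

We begin with a variance argument of the kind used to prove Fisher's
inequality. It involves no automorphisms, and applies to any block
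$B_\infty$ in any unital.

\begin{prop}\label{connected}
Let $f\colon\Omega\to\mathbb R$ be constant on $B\cap\Omega$ for every
block $B$ that meets $B_\infty$. Then $f$ is constant.
\end{prop}

\begin{proof}
Subtracting a constant, we may assume that $\sum_{w\in\Omega}f(w)=0$.
Let $\mathcal L$ be the set of blocks disjoint from $B_\infty$, and put
$f(B)=\sum_{w\in B}f(w)$ for $B\in\mathcal L$.

Fix $w\in\Omega$. The $q+1$ blocks joining $w$ to $B_\infty$ cover
exactly $1+(q+1)(q-1)=q^2$ points of $\Omega$, and $f$ takes the value
$f(w)$ at each of them. Therefore the values of $f$ at the other points
of $\Omega$ add up to $-q^2f(w)$. Each of those other points lies on
exactly one of the $q^2-q-1$ blocks of $\mathcal L$ through $w$. Thus
\[
 \sum_{B\in\mathcal L,\ w\in B}f(B)=(q^2-q-1)f(w)-q^2f(w)=-(q+1)f(w).
\]
We multiply by $f(w)$, sum over $w$, and obtain
\[
 \sum_{B\in\mathcal L}f(B)^2=-(q+1)\sum_{w\in\Omega}f(w)^2 .
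\]
This forces $f=0$.
\end{proof}

\begin{rema}
The proof works in every $2$-$(v,q+1,1)$-design with $v<q^3+q^2+q+1$,
since each point is then on fewer than $q^2$ blocks of $\mathcal L$. The
planes through a line in a projective $3$-space of order $q$ show that
this bound on $v$ is sharp.
\end{rema}

\begin{theo}\label{full}
If $t=q$ then $q$ is a prime power, $G\cong\SL q$, and $G$ acts
regularly on~$\Omega$.
\end{theo}

\begin{proof}
We have $X=B_\infty$, and for $z\in B_\infty$ the group $\tg z\le G$ is
transitive on $B\setminus\{z\}$ for each block $B$ through $z$. So
\ref{connected} applies to the characteristic function of any $G$-orbit
in $\Omega$. Hence $G$ is transitive on $\Omega$, and $q^3-q$ divides
$|G|$. It remains to show that $G\cong\SL q$, as this group has order
$q^3-q$. We go through the possibilities for $\lpg$ in \ref{moufang}.

Let $\lpg$ be sharply two-transitive; then $q+1$ is a prime power. By
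\ref{basic}(c) each prime divisor of $q-1$ divides $q(q+1)$, so $q-1$ is
a power of $2$. If $q>2$ then $q+1$ is a power of $2$ as well, and $q=3$.
For $q=2$ the group $G$ is generated by two conjugate involutions. It is
therefore dihedral of twice odd order and has trivial center, whence
$G=\lpg\cong\SL2$. For $q=3$ we have $\lpg\cong\mathrm A_4$. As $G$ is
generated by conjugate subgroups of order $3$, we have $|G:G'|\le3$, and
so $Z\le G'$. Moreover $Z$ is not trivial because $24$ divides $|G|$.
Thus $G$ is the covering group $\SL3$ of $\mathrm A_4$.

If $\lpg=\Ree3$ then $q=27$, and $13$ divides $|G|$ but not
$|\lpg|=1512$. This contradicts \ref{basic}(c).

In the remaining cases $G$ is a quotient of a group $\tilde L$ with
$|S|=q$, by \ref{cover}. Hence $h\ge q-1$. The table in \ref{rankone}
leaves only $\tilde L=\SL q$, and a comparison of orders gives
$G\cong\tilde L$.
\end{proof}

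\section{Cyclic Sylow subgroups}

In this section and the next one we consider abstract groups, and the
letters $X$, $n$, $t$ are not tied to a unital. The method of the next
proof goes back to Brauer \cite{Brauer}; see also Herzog \cite{Herzog}.

\begin{lemm}\label{cyclic}
Let $L$ be a finite non-abelian simple group with a cyclic Sylow
$p$-subgroup $S$, where $p$ is odd, and let $T\le S$ have order
$t\ge p^2$. If $n=|L:N_L(T)|$ has the form $1+kt$ with an integer
$k\le t/p$, then $t=9$ and $n=28$.
\end{lemm}

\begin{proof}
Put $e=|N_L(S):C_L(S)|$. This number divides $p-1$, and Burnside's
theorems on transfer and fusion give $e>1$ and $e=|N_L(T):C_L(T)|$. So a
generator $\tau$ of $T$ has exactly $en$ conjugates. Note that
$en\le(p-1)(1+t^2/p)<t^2$.

By Dade \cite{Dade}, the principal $p$-block of $L$ consists of
irreducible characters $\chi_1=1,\chi_2,\dots,\chi_e$ and a family of
exceptional characters of a common degree. Each $\chi_i$ has a constant
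value $\epsilon_i=\pm1$ on $S\setminus\{1\}$, and the sum of the
exceptional characters has value $\pm1$ there. If we put
$d_i=\epsilon_i\chi_i(1)$ and $d=d_1+\dots+d_e$, then $|d|$ is the degree
of the exceptional characters.

Restriction to $T$ shows that $d_i\equiv1\pmod t$. Since
$en\chi(\tau)/\chi(1)$ is an algebraic integer for every irreducible
character $\chi$, the numbers $d_i$ and $d$ divide $en$.

Let $i>1$ and write $en=c_id_i$; then $c_i\equiv e\pmod t$. If $d_i>0$
then $d_i>t$, because $\chi_i$ is not linear. Hence $0<c_i<t$, so
$c_i=e$ and $d_i=n$. This cannot hold for all $i>1$, for then
$d=1+(e-1)n$ would be greater than $e$ and prime to $n$.

So there exists $i$ with $d_i<0$. For each such $i$ we have $d_i\le1-t$
and $c_i\le e-t$. Thus $e(1+kt)\ge(t-1)(t-e)$, which gives
\[
 t\le e(k+1)+1\le(p-1)(t/p+1)+1=t-t/p+p\le t .
\]
Equality holds throughout. Therefore $t=p^2$, $e=p-1$, $n=p^3+1$,
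$d_i=1-t$ and $en=(t-1)(t-e)$.

Let $n$ occur $a$ times and $1-t$ occur $b$ times among
$d_2,\dots,d_e$. Then $a+b=p-2$, $b\ge1$ and $d=e+(ap-b)t$. As $ap\ne b$
we have $|d|\ge t-e$. The integer $c=en/d$ therefore satisfies
$|c|\le t-1$ and $c\equiv1\pmod t$, and $c\ne1$ because $d<en$. Hence
$c=1-t$ and $d=e-t$. This means $b=ap+1$, so $a=0$, $b=1$ and $p=3$.
\end{proof}

\section{Permutation groups with large semi-regular subgroups}

For $p=2$ we use the following theorem of Hering \cite{Hering72}.

\begin{theo}\label{hering}
Let $H$ be a finite transitive permutation group of degree greater than
$1$, generated by the conjugates of a normal subgroup of a point
stabilizer that has even order and is semi-regular on the remaining
points. Then $H$ has a transitive normal subgroup of odd order, or $H$
is a group from \ref{rankone} with $p=2$, in its natural action.
\end{theo}

For odd $p$ we need three consequences of the classification of the
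finite simple groups. A subgroup $A$ of a Sylow subgroup $S$ of $L$ is
\emph{strongly closed} if $A^g\cap S\le A$ for all $g\in L$. A proper
subgroup $M$ of a group $K$ is \emph{strongly $p$-embedded} if $p$
divides $|M|$ but does not divide $|M\cap M^g|$ for any
$g\in K\setminus M$.

\begin{theo}\label{cfsg}
Let $p$ be an odd prime, and let $L$ be a finite non-abelian simple
group with Sylow $p$-subgroup $S$.
\begin{enumerate}
\item Let $H$ be a finite group with $O_{p'}(H)=1$. If an element of
order $p$ is conjugate to no other element of a Sylow $p$-subgroup
containing it, then it is central in $H$.
\item Let $1\ne A\le S$ be strongly closed. Then $A$ contains all
elements of order $p$ in $S$, or $L$ is a group from \ref{rankone} in
characteristic $p$, or $L=G_2(r)$ with $3\nmid r$, $r\ge4$ and $|A|=3$,
or $L$ is sporadic and $|A|=p$, or $L=J_3$ and $|A|\in\{9,27\}$.
\item Let $L\le K\le\Aut L$, where $K$ has non-cyclic Sylow
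$p$-subgroups and a strongly $p$-embedded subgroup. Then $L$ is a group
from \ref{rankone} in characteristic $p$, or $L=\mathrm A_{2p}$ with
$p\ge5$, or $p=3$ and $L$ is $\PSL8$, $\operatorname{PSL}(3,\FF_4)$ or
$M_{11}$, or $p=5$ and $L$ is $\Sz{32}$, ${}^2F_4(2)'$, $\mathit{McL}$
or $\mathit{Fi}_{22}$, or $p=11$ and $L=J_4$.
\end{enumerate}
\end{theo}

Here (a) is the $Z_p^*$-theorem, see \cite[Theorem 4.1]{GR} or
\cite[7.8.3]{GLS}. Assertion (b) is part of the main result of Flores
and Foote \cite{FF}. For (c) see \cite[7.6.1]{GLS} or
\cite[Proposition 2.5]{PS}.

\begin{prop}\label{perm}
Let $H$ be a transitive permutation group on a set $X$ of size $n>1$,
and let $x\in X$. Let $T$ be a normal $p$-subgroup of $H_x$ of order
$t\ge p^2$ that is semi-regular on $X\setminus\{x\}$ and whose
conjugates generate $H$. If $n\le1+t^2/p$, then one of the following
holds.
\begin{enumerate}
\item $H$ has an elementary abelian regular normal subgroup.
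\item $H$ is a group from \ref{rankone} or $\Ree3$, in its natural
action, and $t=n-1$.
\item $H=\Ree s$ with $s>3$ in its natural action, and $T=\Phi(S)$ for a
Sylow $3$-subgroup $S$.
\item $t=9$ and $n=28$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $n\equiv1\pmod t$, so $H_x$ contains a Sylow $p$-subgroup $P$ of
$H$, and $T\le P$. A non-trivial element $\tau\in T$ fixes only $x$, and
therefore
\begin{equation}\label{star}
 \tau^g\in H_x \ \text{ implies }\ g\in H_x \qquad(g\in H).
\end{equation}
In any system of imprimitivity, both the size and the number of the
classes are congruent to $1$ modulo $t$. As $n<(t+1)^2$, the group $H$
is primitive. So every non-trivial normal subgroup $L$ of $H$ is
transitive. In particular, $L$ is not a $p$-group, and $H=LT$ because
$LT$ contains all conjugates of $T$.

\smallskip\emph{Step 1: normal subgroups of order prime to $p$.}
Suppose that $H$ has a minimal normal subgroup $L$ of order prime to
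$p$, and let $\ell$ be a prime divisor of $n$. By coprime action there
is a $T$-invariant Sylow $\ell$-subgroup of $L_x$, and it lies in a
$T$-invariant Sylow $\ell$-subgroup $R$ of $L$. The orbit $x^R$ is
$T$-invariant, and its length is the $\ell$-part of $n$. So this
$\ell$-part is at least $t+1$. Since $n<(t+1)^2$, the number $n$ is a
power of $\ell$. Then $R$ is transitive, $H=RT$ and $L=R$. This gives
(a). From now on we assume that $O_{p'}(H)=1$.

\smallskip\emph{Step 2: groups of rank one.}
Suppose that $L\le H\le\Aut L$ for a group $L$ from \ref{rankone} in
characteristic $p$, and that $A=T\cap L$ is not trivial. Put
$S=P\cap L$. Then $L_x$ normalizes $A$, hence also the unique Sylow
subgroup $S$ of $L$ containing $A$. Conversely, $N_L(S)$ fixes the only
fixed point $x$ of $S$. So $L$ acts naturally on $X$.

As $H/L$ is a $p$-group, we may write $H=L\rtimes F$, where $F$ is a
$p$-group of field automorphisms fixing $x$ and a second point $y$. Now
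$P=ST$ is normal in $H_x$, so $P=SF$, and $F=P_y$ is normal in
$H_{x,y}$. Thus $F$ centralizes $L_{x,y}$, which is irreducible on
$S/\Phi(S)$. It follows that the $p$-group $F$ acts trivially on
$S/\Phi(S)$. This quotient is the additive group of the underlying
field, so $F=1$ and $H=L$.

Irreducibility also shows that $T=S$ or $T\le\Phi(S)$. In the first case
we have (b). In the second case the inequality $t^2>n-1=|S|$ leaves only
$L=\Ree s$ with $t>s$, and then $T=\Phi(S)$ by \ref{rankone}. This is
(c).

In view of \ref{hering}, the proof is now complete for $p=2$. Let $p$ be
odd.

\smallskip\emph{Step 3: reduction to almost simple groups.}
Let $L$ be a minimal normal subgroup of $H$, and put $A=T\cap L$ and
$S=P\cap L$. By \eqref{star} and \ref{cfsg}(a), an element of order $p$
in $T$ that is central in $H_x$ would be central in $H$, which is
absurd. Now $H_x=L_xT$ and $[T,L_x]\le A$. Hence $A\ne1$. Moreover, if
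$T$ is cyclic then $A=T$; otherwise $L_x$ would centralize $T/\Phi(T)$,
and therefore also the subgroup of order $p$ in $T$.

The group $L$ is a direct product of non-abelian simple groups
$L_1,\dots,L_k$ of order divisible by $p$, and $T$ permutes these
factors transitively. Suppose that $k>1$; then $k\ge p\ge3$. Choose
$1\ne u\in P\cap L_1$ and $\tau\in T$ with $L_1^\tau=L_2$. Then
$u^{-1}u^\tau$ is a non-trivial element of $T$ centralized by $L_3$. By
\eqref{star}, the group $L_3$ fixes $x$. So do its conjugates under $T$,
contradicting the transitivity of $L$. Thus $L$ is simple. Its
centralizer is a normal $p$-subgroup of $H$, hence trivial. We obtain
$L\le H\le\Aut L$, and $t$ divides $|A|\,|\Out L|$. By \eqref{star}, the
subgroup $A$ is strongly closed and $L_x=N_L(A)$.

\smallskip\emph{Step 4: the remaining simple groups.}
By Step 2 we may assume that $L$ is not a group from \ref{rankone} in
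characteristic $p$. We apply \ref{cfsg}(b). If $L=G_2(r)$ and $|A|=3$,
then $t\le3\log_2r$ and $n\le1+3(\log_2r)^2<r^3$; but $G_2(r)$ has no
proper subgroup of such small index, see \cite[5.3.9]{KL}. If $L$ is
sporadic then $t=|A|$. This excludes $|A|=p$, and it also excludes $J_3$
with $|A|\le27$, whose proper subgroups have index at least $6156$, see
\cite{Atlas}. So $A$ contains all elements of order $p$ in $S$.

If $T$ is cyclic then $T=A$, and $S$ has only one subgroup of order $p$.
Then $S$ is cyclic, and \ref{cyclic} yields (d).

Let $T$ be non-cyclic. If $S$ is not cyclic, put $K=L$. If $S$ is
cyclic, choose $\tau\in T\setminus A$ of order $p$ and put
$K=L\langle\tau\rangle$. In the latter case the Sylow subgroup
$S\langle\tau\rangle$ of $K$ is not cyclic but has a cyclic subgroup of
index $p$; so it contains exactly $p^2-1$ elements of order $p$, and all
of them lie in $A\langle\tau\rangle\le T$. In both cases each element of
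order $p$ in $K$ fixes exactly one point. Hence $K_x$ is strongly
$p$-embedded in $K$, and $L$ is listed in \ref{cfsg}(c).

If $L=\PSL8$ and $p=3$, then $N_L(A)$ is dihedral of order $18$ and
$n=28$. Either $t=9$, or $t=27$ and $H=\Ree3$; so we have (d) or (b). If
$L=\mathrm A_{2p}$ then $A=S$ contains a $p$-cycle, whose centralizer
does not normalize $S$; this contradicts \eqref{star}. For the other
groups we bound $t$ by the $p$-part of $|\Aut L|$ and take
$n=|L:N_L(A)|$ from \cite{Atlas} or \cite[Proposition 2.7]{PS}:
\[
\begin{array}{c|ccccccc}
 L&\operatorname{PSL}(3,\FF_4)&M_{11}&\Sz{32}&{}^2F_4(2)'&\mathit{McL}
   &\mathit{Fi}_{22}&J_4\\ \hline
 p&3&3&5&5&5&5&11\\
 t\le&27&9&125&25&125&25&1331\\
 n\ge&280&55&325376&14976&299376&3510&10^8
\end{array}
\]
In each column we have $n>1+t^2/p$, a contradiction.
\end{proof}

\section{Translation groups of order greater than $\sqrt q$}

We return to the notation of Section~\ref{sec:unitals}. The idea of
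writing suitable elements as products of two translations is taken from
\cite{GSV13} and \cite{GSV22}; see also \cite[2.6]{Hering79}.

\begin{theo}\label{large}
If $q$ is a power of a prime $p$ and $t\ne q$, then one of the following
holds.
\begin{enumerate}
\item The group $\tg\infty$ is cyclic, and either $q=8$ or $q+1$ is a
Fermat prime greater than $5$.
\item We have $q=3^{3r}$ and $t=3^{2r}$ for some odd integer $r$.
\end{enumerate}
In particular, $q$ is exceptional.
\end{theo}

\begin{proof}
From $t<q<t^2$ we get $pt\le q\le t^2/p$. Hence $t\ge p^2$, $q\ge p^3$
and $n\le q+1\le1+t^2/p$. So \ref{perm} applies to $\lpg$. In case
\ref{perm}(d) we have $q=27$, as in assertion~(b).

Consider case \ref{perm}(a); then $n$ is a power of a prime $\ell\ne p$.
The pre-image in $G$ of the regular normal subgroup is nilpotent. Its
Sylow $\ell$-subgroup $R$ is normal in $G$ and transitive on $X$. Let
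$1\ne\tau\in\tg\infty$ and $w\in\Omega$. For $g\in R$ the translation
$\tau^g$ has center $\infty^g$ and lies in $\tau R$. So the $R$-orbit of
$w^\tau$ contains a point different from $w$ on each of the $n$ blocks
joining $w$ to $X$. Thus the length of every $R$-orbit in $\Omega$ is a
power of $\ell$ not less than $n$. It follows that $n$ divides
$|\Omega|$, hence $n$ divides $q^2-1$.

Put $\delta=\gcd(2,n)$. As $n$ is a prime power, we have
$\delta(q+\epsilon)=cn$ for some $\epsilon=\pm1$ and some integer $c>0$.
Then $c\equiv\delta\epsilon\pmod t$, and
\[
 c\le\frac{\delta(1+t^2/p)}{t+1}<\frac{\delta t}{p}\le t-\delta ;
\]
for the last inequality note that $\delta=2$ implies $p\ge3$ and
$t\ge9$. Hence $\epsilon=1$, $c=\delta$ and $n=q+1$. So $q$ and $q+1$
are both prime powers, with $q\ge p^3$. By \cite[Lemma 19.3]{Passman},
either $q=8$ or $q+1$ is a Fermat prime greater than $5$. The group
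$\tg\infty$ is a fixed-point-free group of automorphisms of the regular
normal subgroup. If $q+1$ is prime it is therefore cyclic. If $q=8$ it
has order $4$ and only one involution, and is cyclic again. This is
assertion (a).

There remain the cases \ref{perm}(b) and (c), where $n-1=p^f$ with
$f\ge2$. If $p^f=8$, put $\ell=7$. Otherwise use Zsigmondy's theorem
\cite{Zsig} to choose a prime $\ell$ such that $p$ has order $2f$ modulo
$\ell$. We claim that some non-trivial $\ell$-element of $G$ is a
product of two translations with centers in $X$.

Let $\lpg$ be $\PSL s$ or $\PSU s$. Then $\tilde L$ contains a matrix of
order $\ell$ with pairwise different eigenvalues. The characteristic
polynomial of an element of $\tilde L$ is determined by its trace, so
every element of $\tilde L$ with the same trace is non-central of order
$\ell$. By \ref{cover} it suffices to show that every trace is attained
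by a product of two unipotent matrices in $\tilde L$. We use the
products
\[
 \begin{pmatrix}1&0\\1&1\end{pmatrix}
 \begin{pmatrix}1&b\\0&1\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}1&0&0\\0&1&0\\j&0&1\end{pmatrix}
 \begin{pmatrix}1&a&b\\0&1&-\bar a\\0&0&1\end{pmatrix},
\]
with traces $2+b$ and $3+jb$. In the unitary case we take the form
$x_0\bar y_2+x_1\bar y_1+x_2\bar y_0$, fix $j\ne0$ with $j+\bar j=0$,
and require $a\bar a=-b-\bar b$. Such an element $a$ exists for every
$b$ because the norm is surjective.

Let $\lpg$ be $\Sz s$ or $\Ree s$, including $\Ree3$. Then $\ell$
divides one of the numbers $s\pm\sqrt{ps}+1$, and $\lpg$ contains a
Frobenius group with a cyclic kernel of that order and a complement of
order $2p$; see \cite[XI.3]{HB} and \cite{Ward}. So some subgroup of
order $\ell$ is normalized, but not centralized, by an element of order
$p$. That element is induced by a translation $\tau$; in case
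\ref{perm}(c) this holds because $\Phi(S)$ contains all elements of
order $3$ in $S$. The pre-image in $G$ of the subgroup of order $\ell$
is abelian, and its Sylow $\ell$-subgroup is normalized by $\tau$ and
contains an element $g$ not commuting with $\tau$. Now
$[g,\tau]=(\tau^{-1})^g\tau$ is a non-trivial $\ell$-element. This
proves the claim.

Our $\ell$-element is not a translation, so its two factors are
non-trivial and have different centers. By \ref{basic}(d) it fixes no
point of $\Omega$. Hence $\ell$ divides $q^2-1$, and the choice of
$\ell$ implies that $q$ is a power of $p^f$. Since $q<t^2\le p^{2f}$, we
obtain $q=p^f=n-1$. As $t\ne q$, we are in case \ref{perm}(c), with
$q=s^3$ and $t=s^2$. This is assertion (b).
\end{proof}

\section{Proof of the Main Theorem}

We have $\Delta_\infty\le\tg\infty$ and $\Delta_o\le\tg o$, so the
assumption of Section~\ref{sec:unitals} is satisfied, and neither
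$\Delta_\infty$ nor $\Delta_o$ is trivial. We obtain $t=q$ from
\ref{basic}(a) in case (a), and from \ref{large} in case (b). By
\ref{full}, the order $q$ is a power of a prime $p$, and $G\cong\SL q$
acts regularly on $\Omega$. The groups $\tg z$ with $z\in B_\infty$ are
the Sylow $p$-subgroups of $G$.

It remains to show that $H=\langle\Delta_\infty,\Delta_o\rangle$
coincides with $G$. The group $H$ is generated by $p$-elements and is
not a $p$-group. By Dickson's list of subgroups \cite[II.8.27]{Huppert},
it is a special linear group over a subfield of $\FF_q$, or $p=2$ and
$H$ is dihedral of twice odd order, or $p=3$ and $H\cong\SL5$. In each
case the order $q_0$ of a Sylow $p$-subgroup of $H$ is the order of a
subfield of $\FF_q$. Now $q_0^2\ge|\Delta_\infty|\,|\Delta_o|>q$ gives
$q_0=q$. So $H$ contains $\tg\infty$ and $\tg o$, and $H=G$. \qed

\section{Consequences for earlier constructions}

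The unitals constructed in \cite{GSV16} and \cite{Moe8} start from a
regular action of $\SL q$. By \ref{full}, this starting point involves
no loss of generality. We make that explicit with a variant of the
construction in \cite[2.1]{GSV16}.

Let $q$ be a power of a prime $p$, and let $\cS$ be the set of Sylow
$p$-subgroups of $\SL q$. Let $\cD$ be a set of subsets of $\SL q$, each
of size $q+1$ and containing $1$. We call $\cD$ \emph{admissible} if
$Dd^{-1}\in\cD$ whenever $d\in D\in\cD$, and the sets $D\setminus\{1\}$
partition the set of non-unipotent elements. Let $\UU_\cD$ have the
point set $\SL q\cup\cS$ and the blocks $\cS$, $gT\cup\{T\}$ and $Dg$,
where $g\in\SL q$, $T\in\cS$ and $D\in\cD$.

\begin{coro}
Up to isomorphism, the unitals of order $q$ with two translation groups
of order $q$ are precisely the structures $\UU_\cD$ with $\cD$
admissible. If $q$ is odd, then some member of $\cD$ is a subgroup of
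order $q+1$.
\end{coro}

\begin{proof}
Given such a unital, use \ref{full} to identify $\Omega$ with
$G\cong\SL q$, acting by right multiplication, and identify
$z\in B_\infty$ with $T=\tg z$. The blocks through $z$ other than
$B_\infty$ are then the sets $gT\cup\{T\}$. The blocks through $1$ that
miss $B_\infty$ form an admissible set $\cD$, and the unital is
$\UU_\cD$.

Conversely, let $\cD$ be admissible. The group $\SL q$ acts on
$\UU_\cD$, by right multiplication on itself and by conjugation on
$\cS$. The blocks through $1$ are the sets $T\cup\{T\}$ and the members
of $\cD$. So $1$, and hence every element of $\SL q$, is joined to each
other point by exactly one block. Two points of $\cS$ lie only on the
block $\cS$. Thus $\UU_\cD$ is a unital, and each $T\in\cS$ acts as a
group of translations with center $T$.

If $q$ is odd, let $D\in\cD$ be the block through $1$ and $-1$. Then
$D=-D$. For $d\in D$ the block $Dd^{-1}$ therefore contains $1$ and
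$-1$, and coincides with $D$. So $D$ is a subgroup.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Brauer} R.~Brauer, On permutation groups of prime degree and
related classes of groups, \emph{Ann. of Math.} 44 (1943), 57--79.

\bibitem{Atlas} J.\,H.~Conway, R.\,T.~Curtis, S.\,P.~Norton,
R.\,A.~Parker, R.\,A.~Wilson, \emph{Atlas of finite groups}, Oxford
University Press, 1985.

\bibitem{Dade} E.\,C.~Dade, Blocks with cyclic defect groups,
\emph{Ann. of Math.} 84 (1966), 20--48.

\bibitem{FF} R.\,J.~Flores, R.\,M.~Foote, Strongly closed subgroups of
finite groups, \emph{Adv. Math.} 222 (2009), 453--484; arXiv:0809.3372.

\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, \emph{The
classification of the finite simple groups, Number 3}, Amer. Math. Soc.,
1998.

\bibitem{GSV13} T.~Grundh\"ofer, M.\,J.~Stroppel, H.~Van Maldeghem,
Unitals admitting all translations, \emph{J. Combin. Des.} 21 (2013),
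419--431.

\bibitem{GSV16} T.~Grundh\"ofer, M.\,J.~Stroppel, H.~Van Maldeghem, A
non-classical unital of order four with many translations,
\emph{Discrete Math.} 339 (2016), 2987--2993.

\bibitem{GSV22} T.~Grundh\"ofer, M.\,J.~Stroppel, H.~Van Maldeghem,
Moufang sets generated by translations in unitals, arXiv:2008.11445.

\bibitem{GR} R.\,M.~Guralnick, G.\,R.~Robinson, On extensions of the
Baer--Suzuki theorem, \emph{Israel J. Math.} 82 (1993), 281--297.

\bibitem{Hering72} C.~Hering, On subgroups with trivial normalizer
intersection, \emph{J. Algebra} 20 (1972), 622--629.

\bibitem{Hering79} C.~Hering, A theorem on group spaces, \emph{Hokkaido
Math. J.} 8 (1979), 115--120.

\bibitem{HKS} C.~Hering, W.\,M.~Kantor, G.\,M.~Seitz, Finite groups with
a split BN-pair of rank 1.~I, \emph{J. Algebra} 20 (1972), 435--475.

\bibitem{Herzog} M.~Herzog, On a problem of E.~Artin, \emph{J. Algebra}
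15 (1970), 408--416.

\bibitem{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{HB} B.~Huppert, N.~Blackburn, \emph{Finite groups III},
Springer, 1982.

\bibitem{Kantor} W.\,M.~Kantor, Note on span-symmetric generalized
quadrangles, \emph{Adv. Geom.} 2 (2002), 197--200.

\bibitem{KL} P.~Kleidman, M.~Liebeck, \emph{The subgroup structure of
the finite classical groups}, Cambridge University Press, 1990.

\bibitem{MoeAut} V.~M\"ohler, Automorphisms of (affine)
$\operatorname{SL}(2,q)$-unitals, arXiv:2012.10116.

\bibitem{MoePar} V.~M\"ohler, Parallelisms and translations of (affine)
$\operatorname{SL}(2,q)$-unitals, arXiv:2012.10129.

\bibitem{Moe8} V.~M\"ohler, Three affine
$\operatorname{SL}(2,8)$-unitals, arXiv:2012.10134.

\bibitem{PS} C.~Parker, G.~Stroth, Strongly $p$-embedded subgroups,
arXiv:0901.0805.

\bibitem{Passman} D.~Passman, \emph{Permutation groups}, Benjamin, 1968.

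\bibitem{Shult} E.~Shult, On a class of doubly transitive groups,
\emph{Illinois J. Math.} 16 (1972), 434--445.

\bibitem{Suzuki} M.~Suzuki, On a class of doubly transitive groups.~II,
\emph{Ann. of Math.} 79 (1964), 514--589.

\bibitem{Thas} K.~Thas, Classification of span-symmetric generalized
quadrangles of order $s$, \emph{Adv. Geom.} 2 (2002), 189--196.

\bibitem{Ward} H.\,N.~Ward, On Ree's series of simple groups,
\emph{Trans. Amer. Math. Soc.} 121 (1966), 62--89.

\bibitem{Zsig} K.~Zsigmondy, Zur Theorie der Potenzreste,
\emph{Monatsh. Math. Phys.} 3 (1892), 265--284.

\end{thebibliography}
\end{document}
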